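\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}

\title{The maximum length of an orientable sequence, and\\ near-maximum sequences in $O(1)$-amortized time per bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cyclic binary sequence is orientable of order $n$ if any $n$ consecutive bits reveal both their position and the direction in which they were read. The known bounds place the maximum length $M_n$ of such a sequence between $2^{n-1}-\Theta(n2^{n/2})$ and $2^{n-1}-\Theta(2^{n/2})$. We prove that
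\[
M_n=2^{n-1}-\lfloor n/2\rfloor\,2^{\lceil n/2\rceil-1}+\Theta(\theta^n),
\]
where $\theta=1.1938\ldots$ is the real root of $\theta^5=\theta^2+1$. The same formula holds for acyclic orientable sequences. We also construct orientable sequences of length $M_n-O(\theta^n)$ in $O(1)$-amortized time per bit using $O(n^2)$ space. The sequences of Gabri\'c and Sawada, which are generated within the same time and space bounds, have length $M_n-\Theta(n2^{n/2})$.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

Suppose a circular track is marked with bits, and a sensor sees $n$ consecutive bits without knowing which way it faces. The sensor can recover its position and heading precisely when the length-$n$ substrings of the track and their reversals are all distinct. A cyclic sequence with this property is an \emph{orientable sequence} of order $n$, or an $\OS(n)$; the notion is due to Burns and Mitchell~\cite{BM}. Let $M_n$ be the maximum length of an $\OS(n)$.

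\begin{example}\label{ex:one}
The cyclic sequence $0001010010011100$ is an $\OS(8)$ of length $16$. It is orientable even though each of its length-$8$ substrings, such as $00010100$, is a rotation of its own reversal.
\end{example}

Dai, Martin, Robshaw, and Wild~\cite{Dai} gave explicit bounds $L_n\le M_n\le U_n$ with
\[
L_n=2^{n-1}-\Theta(n2^{n/2}),\qquad U_n=2^{n-1}-\Theta(2^{n/2}).
\]
Gabri\'c and Sawada~\cite{GS} showed how to generate an $\OS(n)$ of length $L_n$ in $O(1)$-amortized time per bit. They asked whether the bound $L_n$ can be improved, and whether short strings can be inserted into their sequences in a systematic way. We answer both questions, and show that neither $L_n$ nor $U_n$ has the correct second term. Throughout, let
\[
N_n=2^{n-1}-\lfloor n/2\rfloor\,2^{\lceil n/2\rceil-1},
\]
and let $\theta=1.19385\ldots$ be the real root of $\theta^5=\theta^2+1$. Note that $2^{1/4}<\theta<2^{1/2}$.

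\begin{framed}
\noindent{\bf Main results.}
\begin{theorem}\label{thm:main}
There are constants $c_1,c_2>0$ such that $N_n+c_1\theta^n\le M_n\le N_n+c_2\theta^n$ for all sufficiently large $n$.
\end{theorem}
\begin{theorem}\label{thm:alg}
For $n\ge 12$ there is an $\OS(n)$ of length at least $N_n-O(n2^{n/4})$, and hence of length $M_n-O(\theta^n)$, that can be generated in $O(1)$-amortized time per bit using $O(n^2)$ space. It can also be generated by a successor rule in $O(n)$ time per bit using $O(n)$ space.
\end{theorem}
\end{framed}

\noindent
For comparison, $2^{n-1}-L_n$ is asymptotically three times $2^{n-1}-N_n$ for even $n$, and twice this amount for odd $n$. We do not determine $M_n$ exactly. The lower bound in Theorem~\ref{thm:main} is an existence result, and our efficient algorithm does not attain its term $c_1\theta^n$. Since $\theta$ is close to $2^{1/4}=1.18920\ldots$, the proof of that bound requires $n$ to be very large. Nevertheless, $N_n$ is close to $M_n$ for small $n$; see Table~\ref{tab}.

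\begin{table}[ht]
\centering
\begin{tabular}{c|rrrrrrrrr}
$n$ & 8&9&10&11&12&13&14&15&16\\ \hline
$L_n$ & 48&126&300&682&1530&3276&6916&14520&29808\\
$M_n$ & 92&194&426&860&1856&3728&7738&15504&31776\\
$N_n$ & 96&192&432&864&1856&3712&7744&15488&31744\\
$U_n$ & 96&206&443&918&1908&3882&7905&15948&32192
\end{tabular}
\caption{The bounds of~\cite{Dai}, the values of $M_n$ reported in~\cite{Mitchell}, and $N_n$.}
\label{tab}
\end{table}

\noindent{\bf Outline.}
Section~\ref{sec:prelim} contains definitions and the results we need from~\cite{GS}. In Section~\ref{sec:alg} we prove Theorem~\ref{thm:alg} by inserting cycles like the one in Example~\ref{ex:one}. In Section~\ref{sec:upper} we prove the upper bound of Theorem~\ref{thm:main}: the unused strings form cycles through all the palindromes, and such cycles must be long. In Section~\ref{sec:lower} we shorten these cycles by $\Omega(\theta^n)$ to obtain the lower bound. Section~\ref{sec:acyclic} treats acyclic sequences, and Section~\ref{sec:end} lists open problems.

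\subsection{Related work}

Mitchell and Wild~\cite{MW22} construct orientable sequences recursively from Lempel's homomorphism~\cite{Lempel}; we use one step of their method to pass from even to odd orders. Constructions over larger alphabets appear in~\cite{GSk,MW25,MW26}. The upper bounds in~\cite{MW25} come from degree and parity constraints in the de Bruijn graph, and in the binary case they have the form $2^{n-1}-\Theta(2^{n/2})$. Recently, Mitchell~\cite{Mitchell} used integer programming to determine the maximum cyclic and acyclic lengths for $n\le16$.

Similar problems arise for DNA strings, with reverse complementation in place of reversal. D'Addario, Kriege, and Rahmann~\cite{DKR} study them through integer programs and a quotient of the de Bruijn graph. Orenstein and Shamir~\cite{OrSh} handle the palindromes either by using all their rotations or, optimally, by joining them through a matching. Both ideas appear below, and the core of Theorem~\ref{thm:main} is a sharp estimate of how much a matching gains over the rotations in our setting. The elementary arguments about even palindromes in Section~\ref{sec:blocks} are in the spirit of the prime palstars of Knuth, Morris, and Pratt~\cite{KMP}.

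%=====================================================================
\section{Preliminaries}\label{sec:prelim}
%=====================================================================

Let $\B(n)$ be the set of binary strings of length $n$. We write $\alpha^R$ for the reversal of $\alpha$, $T^R$ for $\{\alpha^R:\alpha\in T\}$, and $\pre_j(\alpha)$ and $\suf_j(\alpha)$ for the prefix and suffix of length $j$. Typewriter letters denote bits, and a bar denotes complementation. The \emph{weight} of a string is its number of $1$s. An \emph{even palindrome} is a nonempty palindrome of even length.

The \emph{class} $[\alpha]$ is the set of rotations of $\alpha$. A string is \emph{periodic} if it is a proper power, and \emph{symmetric} if $\alpha^R\in[\alpha]$. A \emph{reflection} is a map $i\mapsto s-i$ on the positions modulo $n$. A string is symmetric if and only if it is invariant under a reflection, or equivalently, is a concatenation of two possibly empty palindromes. A symmetric string is periodic if and only if it is invariant under more than one reflection. When $n$ is even, a reflection fixes either no position or two. The strings invariant under it are accordingly rotations of a palindrome $xx^R$ or of a string $\ta x\tb x^R$.

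\begin{lemma}\label{lem:two}
Fix a reflection $\rho$ and a set $I$ of at most two positions. Only $O(2^{n/4})$ strings in $\B(n)$ are invariant under $\rho$ and agree outside $I$ with a string invariant under a reflection $\rho'\ne\rho$.
\end{lemma}
\begin{proof}
Fix $\rho'$, and let $d\ge2$ be the order of the rotation $\rho\rho'$. The group generated by $\rho$ and $\rho'$ has order $2d$. By Burnside's lemma it has at most $n/(2d)+1$ orbits. Join each position $i$ to $\rho(i)$ and $\rho'(i)$, and delete the at most two $\rho'$-edges that meet $I$. At most $n/(2d)+3$ components remain, and the string is constant on each. At most one $\rho'$ has $d=2$, so the total is $O(2^{n/4}+n2^{n/6})$.
\end{proof}

\subsection{The de Bruijn graph}

We regard $\ta_1\cdots\ta_n\in\B(n)$ as an edge from the vertex $\ta_1\cdots\ta_{n-1}$ to the vertex $\ta_2\cdots\ta_n$. Identifying a trail with its edge set, an $\OS(n)$ is a closed trail $T$ with $T\cap T^R=\emptyset$. Its \emph{omitted set} is $D=\B(n)\setminus(T\cup T^R)$, and its length is $2^{n-1}-|D|/2$.

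A set of edges is \emph{balanced} if its in-degree and out-degree agree at every vertex. It is \emph{admissible} if it is balanced, is closed under reversal, contains every palindrome in $\B(n)$, and has even in-degree at every palindromic vertex. Every omitted set is admissible (compare~\cite{MW25}); the last condition holds because $T$ and $T^R$ visit a palindromic vertex equally often.

Lempel's map $\partial$ replaces a string by the sums modulo $2$ of its adjacent bits. It is two-to-one and commutes with reversal. It maps the edges entering a vertex $v$ bijectively to those entering $\partial v$, and likewise for leaving edges. A string of odd length is a palindrome if and only if its image is one.

\subsection{The sequence of Gabri\'c and Sawada}

A \emph{successor rule} computes the next bit of a sequence from the previous $n$ bits. An \emph{asymmetric bracelet} is an asymmetric string $\alpha$ that is lexicographically least in $[\alpha]\cup[\alpha^R]$.

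\begin{theorem}[\cite{GS}]\label{thm:GS}
For $n\ge6$ there is an $\OS(n)$, denoted here by $\G_n$, whose edge set is the union of the classes of the asymmetric bracelets. It has a successor rule $g$ computable in $O(n)$ time and space, and it can be generated in $O(1)$-amortized time per bit using $O(n^2)$ space. It is obtained by joining the classes along a tree in which every periodic class is a leaf.
\end{theorem}

\noindent
Thus $\G_n$ contains exactly one of $\alpha,\alpha^R$ for each asymmetric $\alpha$, and no symmetric string. The edges of a periodic class occur consecutively in it. Its length $L_n$ is given by an explicit divisor sum~\cite{Dai,GS}.

%=====================================================================
\section{An efficient construction of longer orientable sequences}\label{sec:alg}
%=====================================================================

Let $n=2m\ge12$. The rotations of the strings $\ta x\tb x^R$ are all omitted by $\G_n$, but almost all of them can be used. For $x=\tc x'\in\B(m-1)$, define
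\[
Z_x=0\,x\,0\,x^R\,1\,x\,1\,x^R,\qquad
\F_x=\bigcup_{\ta,\tb}[\ta x\tb x^R],\qquad
v_x=x'\,0\,x'^R\,\tc\,1 .
\]
The cyclic sequence $Z_x$ contains the edge $\tc v_x=x0x^R1$, so it visits $v_x$. Call $x$ \emph{good} if $x<x^R$, the four strings $\ta x\tb x^R$ are aperiodic, and $\overline{\tc}v_x$ is asymmetric. Example~\ref{ex:one} shows $Z_{001}$.

\begin{lemma}\label{lem:Z}
If $x$ is good, then $Z_x$ is an $\OS(n)$ with $Z_x\cup Z_x^R=\F_x$. The sets $\F_x$ for good $x$ are pairwise disjoint. Only $O(2^{n/4})$ strings $x\le x^R$ are not good.
\end{lemma}
\begin{proof}
For good $x$, a rotation of $\ta x\tb x^R$ is invariant under exactly one reflection, whose fixed positions hold $\ta$ and $\tb$. Since $x<x^R$, this rotation determines $x$, $\ta$, $\tb$, and the amount of rotation. So the sets $\F_x$ are disjoint and have size $4n$.

Each length-$n$ substring of $Z_x$ contains two of the four separating bits. Reading around $Z_x$, we obtain the rotations in which $\ta$ precedes $\tb$ when $\ta=\tb$, and those in which $\tb$ precedes $\ta$ when $\ta\ne\tb$. Reversal preserves each class $[\ta x\tb x^R]$ and interchanges the order of $\ta$ and $\tb$. Hence $Z_x$ and $Z_x^R$ partition $\F_x$.

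If $x=x^R$, then $0x0x^R$ is periodic. So if $x\le x^R$ is not good, either some $\ta x\tb x^R$ is periodic, or changing the first bit of $x0x^R1$ makes it invariant under a different reflection. Lemma~\ref{lem:two} applies in both cases.
\end{proof}

For good $x$, call $v_x$ and $v_x^R$ \emph{junctions}. Exactly two classes pass through a junction: a symmetric one inside $\F_x$, and an asymmetric one, namely $[\overline\tc v_x]$ or its reversal. Therefore different good strings have different junctions, and $\G_n$ visits exactly one of $v_x,v_x^R$, exactly once. At that visit, insert $Z_x$ or $Z_x^R$, respectively. Let $\E_n$ be the result of all these insertions. By Lemma~\ref{lem:Z} it is an $\OS(n)$.

\begin{lemma}\label{lem:D1}
The omitted set $D_1$ of $\E_n$ is a union of symmetric classes. It consists of the at most $m2^m$ rotations of palindromes and $O(n2^{n/4})$ other strings. In particular, $\E_n$ has length at least $N_n-O(n2^{n/4})$.
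\end{lemma}
\begin{proof}
The set $D_1$ consists of the symmetric strings that lie in no $\F_x$ with $x$ good. Each is a rotation of a palindrome or lies in $\F_x$ for some $x\le x^R$ that is not good. A palindrome rotated by $m$ positions is again a palindrome, so the $2^m$ palindromes have at most $m2^m$ rotations in all.
\end{proof}

\subsection{Generating the sequence}

\begin{framed}
\noindent{\bf Successor rule for $\E_n$.} For an edge $\alpha=\ta_1\cdots\ta_n$ of $\E_n$, let
\[
g'(\alpha)=\begin{cases}
\overline{\ta}_1&\text{if $\ta_2\cdots\ta_n$ is a junction or a palindrome;}\\
\ta_1&\text{otherwise, if $\alpha$ is symmetric;}\\
g(\alpha)&\text{otherwise.}
\end{cases}
\]
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:alg} for even $n$]
If an insertion is made at a junction $v$, then $\E_n$ uses all four edges at $v$, and so never visits $v^R$. On both visits to $v$ it changes class, so the next bit is $\overline\ta_1$. Within $Z_x$ or $Z_x^R$, the next bit differs from $\ta_1$ exactly when $\ta_1$ is a separating bit. By the uniqueness of the reflection, this happens exactly when $\ta_2\cdots\ta_n$ is a palindrome. Elsewhere $\E_n$ follows $\G_n$, which visits no palindromic vertex. Thus $g'$ is correct. Periodicity and symmetry can be tested in $O(n)$ time and space by string matching~\cite{KMP}, so the same bounds hold for $g'$.

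For the amortized bound, generate $\G_n$ and keep the current vertex in a circular buffer, saving the first $n-1$ bits for the wraparound. A junction has a palindromic prefix or suffix of length $n-3$. Test each of these two conditions by comparing pairs of bits, stopping at the first mismatch. At most $2^{n-1-i}$ vertices pass $i$ comparisons, and each vertex is visited at most twice. So these tests take $O(2^n)$ time in total. Only $O(2^{n/2})$ vertices pass. For each of them, spend $O(n)$ time to decide whether it is a junction and, if so, to output the inserted cycle. The extra cost is $O(2^n)$ time and $O(n)$ space, and $\Theta(2^n)$ bits are output.
\end{proof}

\subsection{Odd orders}

If an $\OS(2m)$ of length $L$ has odd weight, then its sequence of partial sums modulo $2$ is an $\OS(2m+1)$ of length $2L$~\cite{MW22}. Indeed, its substrings at distance $L$ are complementary, and any other coincidence in either direction would be mapped by $\partial$ to one in the original sequence.

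\begin{proof}[Proof of Theorem~\ref{thm:alg} for $n=2m+1$]
The weight of $\G_{2m}$ is the number of its edges that begin with $1$. By complementation, exactly $L_{2m}$ of the $2L_{2m}$ asymmetric strings begin with $1$. They are split equally between $\G_{2m}$ and its reversal, since $[\alpha]$ and $[\alpha^R]$ contain equally many. Every $Z_x$ has even weight. Hence the weight of $\E_{2m}$ has the parity of $L_{2m}/2$, which can be computed in advance.

If this parity is even, delete the class of the periodic asymmetric bracelet $\alpha_0=(0^{m-4}1011)^2$. Its $m$ edges occur consecutively in $\G_{2m}$ and form a closed trail of weight $3$. This trail meets no junction, because bits $m$ and $2m$ of $\overline\tc v_x$ differ. In the successor rule, the deletion amounts to complementing the next bit whenever it would complete a string in $[\alpha_0]$. In the amortized algorithm we drop each bit that completes such a string. These are found by testing for period $m$, again stopping at the first mismatch, and checking the $O(2^m)$ survivors in full.

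Now generate the odd-weight sequence twice and output its partial sums. For a successor rule, apply the even rule to $\partial\alpha$ and add the last bit of $\alpha$. Since $N_{2m+1}=2N_{2m}$, the length is at least $N_n-O(n2^{n/4})$.
\end{proof}

%=====================================================================
\section{An upper bound on $M_n$}\label{sec:upper}
%=====================================================================

An omitted set splits into closed trails that contain every palindrome. We show that consecutive palindromes of length $2m$ on these trails are, on average, almost $m$ steps apart. Many are closer than this, and we account for them with a potential function. Put $\lambda=\theta^2=1.4252\ldots$, and note that $\lambda>\sqrt2$.

\subsection{Blocks and a potential function}\label{sec:blocks}

The \emph{$1$-blocks} are the strings $0$ and $1$. An \emph{$r$-span} is a string with exactly two occurrences of $r$-blocks, one as a prefix and the other as a suffix. An $r$-span is an \emph{$r$-link} if it is an even palindrome, and an \emph{$(r+1)$-block} otherwise.

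\begin{example}
The $1$-links are $00$ and $11$, and the $2$-blocks are $01$ and $10$. The string $01^i0$ is a $2$-link for even $i\ge2$ and a $3$-block for odd $i$. The string $01000010$ is a $3$-link, and $0101$ is a $4$-block.
\end{example}

By induction on $r$, the $r$-blocks are closed under reversal, have length at least $r$, and none is a proper substring of another. (If one $r$-span contains another, they contain the same two occurrences of $r$-blocks and so coincide.) Hence the occurrences of $r$-blocks in a string are ordered from left to right, and each consecutive two determine an $r$-span.

\begin{lemma}\label{lem:block}
No block has an even palindrome as a prefix or suffix. An even palindrome that begins with a block $\beta$ has the form $\beta\pi\beta^R$.
\end{lemma}
\begin{proof}
The first claim is clear for $1$-blocks. Let $\beta$ be an $(r+1)$-block that begins with the $r$-block $\gamma$. By induction, an even palindromic prefix of $\beta$ is longer than $\gamma$, so it ends with a second $r$-block $\gamma^R$. It is therefore all of $\beta$, a contradiction. Suffixes follow by reversal. For the second claim, an overlap of $\beta$ and $\beta^R$ would be an even palindromic suffix of $\beta$.
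\end{proof}

The \emph{level} of a nonempty string $x$ is the largest $r$ such that $x$ contains an $r$-block. Let $h(x)$ be the number of bits that precede the last such $r$-block in $x$, so $0\le h(x)<|x|$.

\begin{lemma}\label{lem:h}
Let $x$ be nonempty. Then $h(x\ta)\ge h(x)$ and $h(x)\ge h(\ta x)-1$. If $\ta x$ begins with an even palindrome, then $\ta x$ and $x$ have the same level and $h(\ta x)=h(x)+1$.
\end{lemma}
\begin{proof}
Let $x$ have level $c$. The first inequality is clear if $x\ta$ has level $c$. Otherwise $x\ta$ has exactly one $(c+1)$-block, which is a suffix and begins at the last $c$-block of $x$. Then $h(x\ta)=h(x)$.

If $h(\ta x)\ge1$, the block that defines $h(\ta x)$ lies in $x$. So the levels agree and $h(\ta x)=h(x)+1$. This proves the second inequality. Finally, suppose $h(\ta x)=0$, so that the only block of highest level in $\ta x$ is a prefix $\beta$. By Lemma~\ref{lem:block}, an even palindromic prefix would contain a later block $\beta^R$, which is impossible.
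\end{proof}

\subsection{Extensions that preserve the level}

\begin{lemma}\label{lem:count}
For every $c$-block $\beta$, the number of $w\in\B(t)$ such that $w\beta$ has level $c$ is $O(\lambda^t)$. The implied constant does not depend on $c$ or $\beta$.
\end{lemma}
\begin{proof}
A \emph{step} to an $r$-block $\gamma$ is a string $\tau$ such that $\tau\gamma$ is an $r$-link. By Lemma~\ref{lem:block} it begins with $\gamma^R$, so $|\tau|\ge r$. A \emph{chain} to $\gamma$ is a string $\tau_i\cdots\tau_1$, $i\ge0$, where $\tau_1,\tau_2,\tau_3,\ldots$ are steps to $\gamma,\gamma^R,\gamma,\ldots$, respectively. If a string begins with an $r$-block, ends with $\gamma$, and has no $(r+1)$-block, then it is a chain followed by $\gamma$. For $0<\zeta<1$ let
\[
\Phi_r(\zeta)=\sup_{\gamma}\ \sum_{\tau\text{ a step to }\gamma}\zeta^{|\tau|},
\]
where $\gamma$ ranges over the $r$-blocks. Then $\Phi_1(\zeta)=\zeta$. We claim that if $\Phi_r(\zeta^2)<1$, then
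\begin{equation}\label{eq:rec}
\Phi_{r+1}(\zeta)\le\frac{\zeta\,\Phi_r(\zeta)}{1-\Phi_r(\zeta^2)} .
\end{equation}

Let $\eta$ be an $(r+1)$-block beginning with the $r$-block $\gamma$, and let $\eta^R\pi$ be a step to $\eta$. The central part $\gamma^R\pi\gamma$ of the link $\eta^R\pi\eta$ is an even palindrome with no $(r+1)$-block. So $\gamma^R\pi$ is a chain $\tau_i\cdots\tau_1$. The symmetry of the palindrome reverses the order of its $i+1$ occurrences of $r$-blocks. It fixes none of them, since no block is an even palindrome. Thus $i=2l+1$ and $|\tau_s|=|\tau_{i+1-s}|$ for all $s$, and $\pi$ is determined by $\tau_1,\ldots,\tau_{l+1}$. Therefore
\[
\sum_\pi\zeta^{|\gamma^R\pi|}\le\sum_{l\ge0}\Phi_r(\zeta^2)^l\,\Phi_r(\zeta).
\]
Since $|\eta|>|\gamma|$, this proves~\eqref{eq:rec}.

Applying~\eqref{eq:rec} twice gives, for $2\zeta^4<1$,
\begin{equation}\label{eq:phi}
\Phi_2(\zeta)\le\frac{\zeta^2}{1-\zeta^2},\qquad
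\Phi_3(\zeta)\le\varphi(\zeta):=\frac{\zeta^3+\zeta^5}{1-2\zeta^4}.
\end{equation}
Let $z=1/\lambda=0.7016\ldots$. From $\lambda^5=(\lambda+1)^2$ we get $\varphi(z)=1$. Also $\Phi_2(z)<1$ and $\Phi_3(z^2)\le\varphi(z^2)<1/4$. If $r\ge4$ and $\Phi_r(z)\le1$, then $\Phi_r(z^2)\le z^4\Phi_r(z)<1/4$. By induction, \eqref{eq:rec} gives $\Phi_{r+1}(z)\le\frac43z\,\Phi_r(z)\le0.94\,\Phi_r(z)$ for all $r\ge3$. Hence
\[
C=\prod_{r\ne3}\frac1{1-\Phi_r(z)}<\infty .
\]

Now suppose $w\beta$ has level $c$. Cut $w$ at the start of the first $r$-block of $w\beta$, for each $r\le c$. This gives $w=w_1\cdots w_c$, with empty factors allowed. Let $\gamma_r$ be the $r$-block that is a prefix of $w_{r+1}\cdots w_c\beta$. The string $w_r\gamma_r$ contains no $(r+1)$-block, so $w_r$ is a chain to $\gamma_r$.

Give each string $u$ the \emph{mass} $z^{|u|}$. The chains to a given $r$-block have total mass at most $1/(1-\Phi_r(z))$ when $r\ne3$. The chains of any one length to a given $3$-block have total mass at most $1$; this follows from $\Phi_3(z)\le1$ by induction on the length. The two $2$-blocks are complementary, so the total mass of the possible $w_1w_2$ of a given length does not depend on $\gamma_2$. Choose $w_c,\ldots,w_4$, then the length of $w_1w_2$ (which fixes $|w_3|$), then $w_3$, and finally $w_1w_2$, omitting any factor that does not exist. This shows that the strings $w$ of length $t$ have total mass at most $C$. So there are at most $C\lambda^t$ of them.
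\end{proof}

\subsection{Covering the palindromes}

For $x,y\in\B(m)$ and $k\ge1$, call $(x,y,k)$ an \emph{arc} from $x$ to $y$ if some string of length $2m+k$ has prefix $x^Rx$ and suffix $yy^R$. Its \emph{gain} is $m-k$. The string $x^Rxx^R$ gives the \emph{trivial} arc $(x,x,m)$.

\begin{theorem}\label{thm:cover}
Let $q\in\{1,2\}$. If every palindrome of length $2m$ occurs at least $q$ times in a collection of cyclic sequences, then their total length is at least $qm2^m-O(\lambda^m)$.
\end{theorem}
\begin{proof}
Mark exactly $q$ occurrences of each palindrome. Each marked occurrence $x^Rx$ and the next marked occurrence $yy^R$ in the same sequence determine an arc $(x,y,k)$. The total length is at least $\sum k$. Every string in $\B(m)$ appears $q$ times as $x$ and $q$ times as $y$. So, with
\[
\varepsilon=m-k+h(x)-h(y),
\]
we have $\sum\varepsilon=qm2^m-\sum k$. It suffices to show that the positive values of $\varepsilon$ sum to $O(\lambda^m)$.

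\smallskip\noindent{\bf Suppose $k\ge m$.}
Then $y$ is obtained from $x$ by appending a bit and deleting the first bit, $k-m$ times. By Lemma~\ref{lem:h}, $h(y)\ge h(x)-(k-m)$, so $\varepsilon\le0$.

\smallskip\noindent{\bf Suppose $k<m/2$.}
The symmetries of the two palindromes force $x$ to be a prefix of $uu^Ruu^R\cdots$, where $u=\pre_k(x)$. There are $O(2^{m/2})$ such arcs, each with $\varepsilon\le2m$. They contribute $O(m2^{m/2})=O(\lambda^m)$.

\smallskip\noindent{\bf Suppose $m/2\le k<m$.}
Let $j=m-k$ and $u=\pre_k(x)$. Then
\[
x=u\,\suf_j(u)^R,\qquad y=\pre_j(u)^R\,u .
\]
Each of the first $j$ bits of $y$ begins an even palindrome, so $h(y)=h(u)+j$ by Lemma~\ref{lem:h}. Hence $\varepsilon=h(x)-h(u)$. The same lemma, applied to the reversed strings, shows that $x$ and $u$ have the same level $c$.

Assume $\varepsilon>0$. Write $u=w\beta u'$, where $\beta$ is the last $c$-block of $u$, and put $d=m-|w|$. Then $\varepsilon<d$. Since $h(x)>h(u)$, there is a next $c$-block after $\beta$ in $x$, and it ends beyond $u$. As $x$ has level $c$, these two blocks determine a link. This link has length at most $d$ and has $\beta u'$ as a prefix.

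For a given $d$, there are at most $2^{d/2+1}$ choices for the link, because it is an even palindrome. The link determines $\beta$, its first block of highest level. There are at most $d$ choices for $k$, and $O(\lambda^{m-d})$ choices for $w$ by Lemma~\ref{lem:count}. These choices determine $u$ and hence the arc. The contribution of this case is therefore
\[
O\Bigl(\sum_{d\ge1}d^2\,2^{d/2}\lambda^{m-d}\Bigr)=O(\lambda^m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $m=\lfloor n/2\rfloor$. Split the omitted set $D$ of an $\OS(n)$ into closed trails, regarded as cyclic sequences. If $n$ is even, apply Theorem~\ref{thm:cover} with $q=1$. If $n$ is odd, first apply $\partial$ to the sequences. Every palindrome of length $2m$ then occurs at least twice, so we may take $q=2$. In both cases $|D|\ge m2^{\lceil n/2\rceil}-O(\theta^n)$, which gives $M_n\le N_n+O(\theta^n)$.
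\end{proof}

%=====================================================================
\section{A matching lower bound}\label{sec:lower}
%=====================================================================

The set $D_1$ of Lemma~\ref{lem:D1} joins the palindromes by trivial arcs. We replace some of these by arcs of total gain $\Omega(\lambda^m)$. First we show that the connectivity of the remaining graph can be checked locally.

\subsection{From admissible sets to sequences}

The \emph{middle} of the edge $\ta w\tb$ is $w$. A string $w\in\B(n-2)$ is \emph{crowded} for $D$ if $D$ contains two edges with middle $w$ that are not both palindromes.

\begin{lemma}\label{lem:realize}
If $D\subseteq\B(n)$ is admissible and has $K$ crowded strings, then $M_n\ge2^{n-1}-|D|/2-2nK$.
\end{lemma}
\begin{proof}
Let $H=\B(n)\setminus D$. Consider the equivalence relation on vertices generated by the edges of $H$ and the pairs $\{v,v^R\}$. If $w$ is not crowded, then $0w,1w,w0,w1$ are equivalent. Indeed, either $H$ contains at least three of the four edges $\ta w\tb$, or $w$ is a palindrome and $H$ contains $0w1$ and $1w0$.

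We use the standard argument of canonical paths. For vertices $u,v$, the string $uv$ describes a walk of $n-1$ edges from $u$ to $v$. A given middle occurs on at most $(n-1)2^n$ of these walks. By averaging, there is a $v$ for which at most $2nK$ vertices $u$ have a crowded middle on their walk. All other vertices are equivalent to $v$. So the set $H'$ of edges of $H$ whose ends are equivalent to $v$ satisfies $|H'|\ge|H|-4nK$.

Let $T\subseteq H'$ be a longest closed trail with $T\cap T^R=\emptyset$. It suffices to show that $H''=H'\setminus(T\cup T^R)$ is empty. This set is balanced, is closed under reversal, has no palindromic edge, and has even out-degree at each palindromic vertex. If it is nonempty, then by the definition of the equivalence it has an edge leaving some vertex $v_0$ of $T$. (If $T$ is empty, let $v_0$ be any vertex of $H''$.)

Walk in $H''$ from $v_0$, deleting each edge used together with its reversal. Suppose we have reached $u\ne v_0$. If $u\ne u^R$, we have deleted more edges entering $u$ than leaving it. If $u=u^R$, we have deleted an odd number of edges leaving $u$. In either case the walk can continue. It therefore returns to $v_0$, and inserting it into $T$ contradicts maximality.
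\end{proof}

From now on $n=2m$ and $m$ is sufficiently large.

\begin{lemma}\label{lem:crowd}
The set $D_1$ has $O(n2^{n/4})$ crowded strings.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:D1}, we need only consider two distinct rotations of palindromes that share a middle $w$. They are invariant under reflections $\rho$ and $\rho'$ without fixed positions. If $\rho=\rho'$, this reflection must interchange positions $1$ and $n$, since otherwise $w$ would determine both end bits. Then both strings are palindromes. If $\rho\ne\rho'$, apply Lemma~\ref{lem:two} with $I=\{1,n\}$ and sum over $\rho$.
\end{proof}

\subsection{Arcs with large total gain}

A \emph{token} is a string $1\delta(p)$, where $p$ is a palindrome beginning with $0$ and $\delta$ doubles every bit. The shortest tokens are $100$, $10000$, $1000000$, and $1001100$. There are $2^{\lceil l/2\rceil-1}$ tokens of length $2l+1$. With $z=1/\lambda$ and $\varphi$ as in~\eqref{eq:phi}, it follows that
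\[
\sum_{\text{tokens }\tau}z^{|\tau|}=\varphi(z)=1 .
\]
In a cyclic concatenation of tokens, the isolated $1$s mark the starts of the tokens, and all other runs have even length.

Put $\kappa=\lfloor m/100\rfloor$ and $\ell=\lceil2\sqrt m\rceil$. A string in $\B(m)$ is \emph{generic} if it is a concatenation of tokens of length at most $\sqrt m$ and, read cyclically, is an $\OS(\kappa)$. Let $\X$ be the set of all rotations of generic strings.

\begin{lemma}\label{lem:generic}
$|\X|=\Omega(\lambda^m)$.
\end{lemma}
\begin{proof}
Choose tokens independently, taking $\tau$ with probability $z^{|\tau|}$. Each concatenation of length $m$ arises from an initial segment of the choices with probability $z^m$. The mean token length is finite, and the lengths $3$ and $5$ are coprime. By the renewal theorem~\cite[Chapter XIII]{Feller}, the probability that some initial segment has total length $m$ tends to a positive constant. It remains to show that a non-generic concatenation arises with probability $o(1)$.

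Token lengths have an exponential tail, so with probability $1-o(1)$ none of the first $m$ tokens is longer than $\sqrt m$. Suppose the tokens are this short but the string is not an $\OS(\kappa)$. Compare the isolated $1$s in the two offending substrings. We obtain two lists of $s=\lfloor\sqrt m/200\rfloor$ cyclically consecutive tokens that agree, either in opposite orders, or in the same order from different starting points.

There are $O(m^3)$ choices for the number of tokens, the starting points, and the direction. Fix one. At most two of the $s$ equalities compare a token with itself, and each token takes part in at most two equalities. So at least $(s-2)/3$ of them involve disjoint pairs of independent tokens. Each of these holds with probability at most $z^3<1/2$. The total probability is $O(m^32^{-s/3})=o(1)$.
\end{proof}

In a generic string read cyclically, every bit begins an even palindrome of one of the forms
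\begin{equation}\label{eq:forms}
\ta\ta,\qquad \ta\,\overline\ta^{\,2i}\,\ta\quad(i\ge1),\qquad 01\,\delta(p)\,10 .
\end{equation}
The first applies if the next bit is equal to it, the second if a new run of even length follows, and the third if an isolated $1$ follows. Symmetrically, every bit ends such a palindrome.

Let $X\in\X$, and let $\sigma X$ be obtained by moving its last bit to the front. Suppose this bit begins a palindrome~\eqref{eq:forms} of length $2f+2$ and ends one of length $2f'+2$. Put $j=f+f'+1$, so $j<\ell$. Let $u$ be $X$ without its first $f$ bits and its last $f'+1$ bits, and define
\[
A=u\,\suf_j(u)^R,\qquad A'=\pre_j(u)^R\,u .
\]
The two palindromes show that $A$ begins with $\suf_{m-f}(X)$ and that $A'$ ends with $\pre_{m-f'}(\sigma X)$. Hence
\begin{equation}\label{eq:arcs}
(X,A,m+f),\qquad(A,A',m-j),\qquad(A',\sigma X,m+f')
\end{equation}
are arcs, and their gains sum to $1$. As $X$ ranges over $\X$, these arcs form one closed walk for each class, and the total gain is $|\X|$.

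Each string is visited at most seven times by these walks altogether. To see this, note that $A$ and $f$ determine $X=\pre_f(A)^R\pre_{m-f}(A)$. Given $A$, the forms~\eqref{eq:forms} leave three options for $f$: it is $0$, or the length of the first run of $A$, or one less than the position at which the first $010$ in $A$ ends. So a string appears at most three times as $A$. Symmetrically it appears at most three times as $A'$, and it appears at most once as $X$.

Let $V$ consist of the strings on these walks and their reversals. The \emph{core} of $x\in V$ is $x$ without its first and last $\ell$ bits. The cores on one walk are substrings of the same cyclic $\OS(\kappa)$. Consequently no string on a walk is the reversal of itself or of another string on that walk.

The \emph{reversal} of the arc $(x,y,k)$ is the arc $(y^R,x^R,k)$. Call an arc \emph{special} if it is one of the arcs~\eqref{eq:arcs}, the reversal of one, or a trivial arc $(x,x,m)$ with $x\in V$. Every special arc has $|k-m|<\ell$.

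\begin{lemma}\label{lem:match}
There is a set $\mathcal A$ of special arcs, closed under reversal and with total gain at least $2|\X|/21$, such that exactly one arc of $\mathcal A$ leaves and exactly one enters each string in $V$.
\end{lemma}
\begin{proof}
Form a multigraph on $V$ in which a special arc $(x,y,k)$ and its reversal are represented by one edge $\{x,y^R\}$ of gain $m-k$. It has no loops. It suffices to find a perfect matching of gain at least $|\X|/21$.

The trivial edges $\{x,x^R\}$ form a perfect matching $P_0$ of gain $0$. Split the closed walks into simple cycles. For such a cycle $Y=x_1\to\cdots\to x_s\to x_1$, the $2s$ strings $x_i,x_i^R$ are distinct. Replacing the edges $\{x_i,x_i^R\}$ of $P_0$ by the edges $\{x_i,x_{i+1}^R\}$ therefore gives a perfect matching $P_Y$ with the same gain as $Y$. Identify matchings with their indicator vectors, and put
\[
P=P_0+\frac1{21}\sum_Y(P_Y-P_0).
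\]
This vector has gain $|\X|/21$ and sums to $1$ at each vertex. Each trivial edge is missing from at most $14$ of the $P_Y$. So $P$ is nonnegative, and is at least $1/3$ on each trivial edge.

Edmonds' theorem~\cite{Edmonds} says that such a vector is a convex combination of perfect matchings, provided it sums to at least $1$ over the edges leaving each vertex set $S$ of odd size. An odd number of trivial edges leave $S$. If there are at least three, the condition holds. If there is exactly one, then every $P_Y$ has at least as many edges leaving $S$ as $P_0$ does, and the condition holds again. Thus some perfect matching has gain at least that of $P$.
\end{proof}

\subsection{Rerouting the omitted set}

The string $Q$ of a special arc $(x,y,k)$ has length $n+k$ and describes a walk whose edges are numbered $0,\ldots,k$. Edges $0$ and $k$ are the palindromes $x^Rx$ and $yy^R$. Call the other $k-1$ edges \emph{interior}.

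\begin{lemma}\label{lem:center}
In the string $Q$ of a special arc $(x,y,k)$, every palindrome of length at least $m/2$ has the same center as the prefix $x^Rx$ or the suffix $yy^R$.
\end{lemma}
\begin{proof}
Let $I$ be the interval of $Q$ occupied by the core of $x$. Since $|k-m|<\ell$, it lies in the right half of $x^Rx$ and in the left half of $yy^R$. Let $I_1$ and $I_2$ be its mirror images in these two palindromes. The intervals $I_1,I,I_2$ cover $Q$ apart from four gaps of length $O(\ell)$.

Consider a palindrome of length at least $m/2$. Remove from its left half every position that lies in a gap or whose mirror image does. At most nine intervals remain, so one has length at least $m/36-O(\ell)\ge\kappa$. Thus the palindrome contains mirror-image intervals $J,J'$ of length $\kappa$, each lying inside one of $I_1,I,I_2$.

Each of $J,J'$ holds a substring of the core, read forwards or backwards, and their contents are reversals of each other. The length-$\kappa$ substrings of the core and their reversals are all distinct. So $J$ and $J'$ hold the same occurrence in the core, read in opposite directions. Hence one of them lies in $I$, and the other is its mirror image in $I_1$ or $I_2$. This determines the center as claimed.
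\end{proof}

\begin{lemma}\label{lem:middles}
\begin{enumerate}
\item[(a)] In a set of special arcs of which at most one leaves and at most one enters each string, the interior edges all have different middles.
\item[(b)] A symmetric string that has the same middle as an interior edge of a special arc is an interior edge of a trivial special arc.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be edge $i$ of a special arc $(x,y,k)$, where $0<i<k$, and let $e'$ have the same middle. Suppose $e'$ has a palindromic prefix of length at least $m-\ell$. Removing the two end bits of this prefix leaves a palindrome in $Q$ whose center is not to the right of the center of $e$. By Lemma~\ref{lem:center}, this is the center of $x^Rx$. So the prefix has length $n-2i$, and $0<i<m$. The $m$ bits following its center lie in the common middle, and so they spell $x$. Symmetrically, a palindromic suffix of $e'$ of length at least $m-\ell$ determines $k-i$ and $y$.

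For (a), let $e'$ be edge $i'$ of an arc $(x',y',k')$ in the set. By symmetry assume $i'\le k'/2$. Then $e'$ has a palindromic prefix of length $n-2i'\ge m-\ell$ whose center is followed by $x'$. Thus $x'=x$ and $i'=i$, and we have the same edge of the same arc.

For (b), write $e'$ as a concatenation of two palindromes. By symmetry assume that the first has length at least $m$. Then their lengths are $n-2i$ and $2i$, and $x$ occupies the positions between their centers. So $e'$ is edge $i$ of $(x,x,m)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
The interior edges of the trivial special arcs are rotations of palindromes, so they lie in $D_1$. They are distinct by Lemma~\ref{lem:middles}(a), and none is a palindrome by Lemma~\ref{lem:center}. Remove them from $D_1$, and add the interior edges of the arcs in the set $\mathcal A$ of Lemma~\ref{lem:match}. Call the result $D$.

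By Lemma~\ref{lem:middles}, each added edge shares its middle with no other added edge and with no retained edge. So no edge is repeated, and no new crowded string appears. By Lemmas~\ref{lem:generic} and~\ref{lem:match},
\[
|D|=|D_1|-\sum_{(x,y,k)\in\mathcal A}(m-k)\le m2^m+O(n2^{n/4})-\Omega(\lambda^m).
\]

The set $D$ contains all palindromes and is closed under reversal. It is balanced, since for each $x\in V$ we removed and added one path following $x^Rx$ and one path preceding $xx^R$. The vertices on these paths have odd length $n-1$, so by Lemma~\ref{lem:center} none is a palindrome. The degrees at palindromic vertices are thus unchanged, and $D$ is admissible. Lemmas~\ref{lem:realize} and~\ref{lem:crowd} now give
\[
M_{2m}\ge N_{2m}+\Omega(\lambda^m)-O(m^22^{m/2})=N_{2m}+\Omega(\lambda^m).
\]

For order $2m+1$, use the preimage $\partial^{-1}(D)$. By the properties of $\partial$ in Section~\ref{sec:prelim}, it is admissible and has size $2|D|$. The four edges with middle $w$ map bijectively to those with middle $\partial w$, and palindromes correspond to palindromes. So the number of crowded strings doubles. Lemma~\ref{lem:realize} gives $M_{2m+1}\ge N_{2m+1}+\Omega(\lambda^m)$.
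\end{proof}

%=====================================================================
\section{Acyclic orientable sequences}\label{sec:acyclic}
%=====================================================================

A finite string is an \emph{acyclic orientable sequence} of order $n$ if its length-$n$ substrings, taken without wraparound, and their reversals are all distinct.

\begin{corollary}
The maximum length of an acyclic orientable sequence of order $n$ is $N_n+\Theta(\theta^n)$. One whose length is within $O(\theta^n)$ of the maximum can be generated in $O(1)$-amortized time per bit using $O(n^2)$ space.
\end{corollary}
\begin{proof}
Cutting an $\OS(n)$ open gives the lower bound and the algorithm. Conversely, an acyclic sequence is a trail $T$ from some vertex $u$ to some vertex $v$ with $T\cap T^R=\emptyset$, and its length is $|T|+n-1$. To the set $D=\B(n)\setminus(T\cup T^R)$ add walks of $n-1$ edges from $u$ to $v$ and from $v^R$ to $u^R$. The resulting multiset is balanced and contains every palindrome. Applying Theorem~\ref{thm:cover} as in Section~\ref{sec:upper} gives
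\[
|D|+2(n-1)\ge\lfloor n/2\rfloor2^{\lceil n/2\rceil}-O(\theta^n).
\]
Since $|T|=2^{n-1}-|D|/2$, the upper bound follows.
\end{proof}

%=====================================================================
\section{Conclusion}\label{sec:end}
%=====================================================================

We have determined the second term of $M_n$ exactly and the third up to a constant factor. We have also generated sequences that attain the first two terms in $O(1)$-amortized time per bit. The following questions remain open.
\begin{enumerate}
\item Does $(M_n-N_n)/\theta^n$ converge along the even integers and along the odd integers?
\item Can an $\OS(n)$ of length $N_n+\Omega(\theta^n)$, or of length exactly $M_n$, be generated in polynomial time per bit using polynomial space?
\item What is the analogue of Theorem~\ref{thm:main} for larger alphabets?
\end{enumerate}

\end{document}
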